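\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}
\newcommand{\F}{\mathcal F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CE}{\mathcal C_*}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\WL}{\mathrm{WL}}

\title[Homology growth of a mapping space]{Exponential growth of the rational homology of every component of a mapping space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a connected finite CW complex which is not rationally acyclic, and $Y$ a simply-connected finite CW complex which is rationally hyperbolic. We prove that the Betti numbers of every path component of the space of free maps from $X$ to $Y$ grow exponentially, at the same rate as the ranks of the homotopy groups of $Y$. The case of the circle is the recently settled conjecture of Vigu\'e-Poirrier on free loop spaces. The main step is a quantitative version, for spaces of arbitrary category, of the theorem that the homotopy Lie algebra of a finite complex has no infinite dimensional nilpotent ideal: for any simply-connected space of finite type, the growth rate of a nilpotent ideal is at most the mean of the growth rates of homotopy and of homology. In particular, homotopy and homology have the same growth rate whenever the Whitehead length is finite.
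\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Let $X$ be a connected finite CW complex and $Y$ a simply-connected finite CW complex. For a based map $f\colon X\to Y$, let $\F(X,Y;f)$ and $\F_*(X,Y;f)$ denote the path components of $f$ in the spaces of free and of based maps. Evaluation at the basepoint gives the fibration
$$
\F_*(X,Y;f)\longrightarrow \F(X,Y;f)\stackrel{ev}{\longrightarrow} Y .
$$
Write $L_Y=\pi_*(\Omega Y)\otimes\Q$ for the homotopy Lie algebra, and $\WL(Y)$ for the Whitehead length, which is one less than the nilpotency class of $L_Y$. Kuribayashi and Yamaguchi \cite{K-Y} showed that the fibre splits rationally into iterated loop spaces if $Y$ is $(\dim X)$--connected and the attaching maps of $X$ have bracket length greater than $\WL(Y)$. The minimal model of the fibre then has zero differential, so that its homology is as large as its homotopy allows. However, a finite complex $Y$ has finite Whitehead length only if it is \emph{rationally elliptic}, that is, $\dim L_Y<\infty$ \cite{FHJLT}.

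This article deals with the remaining, \emph{rationally hyperbolic}, targets and with the total space of the fibration. We show that one consequence of a splitting holds with no condition on the attaching maps, on the connectivity or on $f$: the differential of the minimal model cannot lower the exponential rate of growth. To state the result we use the following number, which for infinite dimensional $E$ is the log index of F\'elix, Halperin and Thomas \cite{FHT09}.

\begin{defn}
The \emph{growth rate} of a graded vector space $E$ of finite type is
$$
\alpha(E)=\limsup_{n\to\infty}\frac1n\log(1+\dim E_n).
$$
\end{defn}

For a rationally hyperbolic finite complex one has $0<\alpha(L_Y)<\infty$ \cite[Theorem 1]{FHT09}. Our main result is the following.

\begin{thm}\label{thm:main}
Let $X$ be a connected finite CW complex with $\widetilde H^*(X;\Q)\neq0$, and $Y$ a simply-connected, rationally hyperbolic finite CW complex. Put $\alpha=\alpha(L_Y)$. Then, for every map $f\colon X\to Y$,
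$$
\alpha\big(H_*(\F(X,Y;f);\Q)\big)=\alpha .
$$
More precisely, the Betti numbers $b_j$ of $\F(X,Y;f)$ satisfy $b_j\le j^{O(1)}e^{\alpha j}$, and for every $\eta>0$ and all sufficiently large $N$ there is an integer $j$ with
$$
\frac{N}{48\dim X}\le j\le N\qquad\text{and}\qquad b_j\ge e^{(\alpha-\eta)j}.
$$
\end{thm}

Following Vigu\'e-Poirrier \cite{V84}, we say that Betti numbers \emph{grow exponentially} if $\sum_{j\le N}b_j$ lies between $C_1^N$ and $C_2^N$ for some $C_2>C_1>1$ and all large $N$. We obtain a dichotomy in which neither $X$ nor $f$ plays a role.

\begin{cor}\label{cor:dichotomy}
Let $X$ be as in Theorem \ref{thm:main} and $Y$ a simply-connected finite CW complex. If $Y$ is rationally elliptic, the Betti numbers of every $\F(X,Y;f)$ are bounded by a polynomial. Otherwise the Betti numbers of every $\F(X,Y;f)$ grow exponentially.
\end{cor}

For $X=S^1$, exponential growth was conjectured in \cite{V84}; see also \cite[Section 39, Question 11]{FHT}. Special cases are due to Vigu\'e-Poirrier \cite{V84}, Lambrechts \cite{La}, F\'elix, Halperin and Thomas \cite{FHT13}, and Huang and Theriault \cite{H-T}. The conjecture has recently been proved by Guo, Huang, Liu and Liu \cite{GHLL}, and theirs is the work closest to ours. For other sources, Vigu\'e-Poirrier \cite{V86} obtained exponential growth results under a connectivity hypothesis on $Y$ which leaves only one component. The proof in \cite{GHLL} uses the grading of the free loop model given by the power maps. For a general $f$ there is no such grading, and the evaluation need not have a section. In one respect \cite{GHLL} gives more for the circle than we do. It shows that $N^{-1}\log\sum_{j\le N}b_j$ converges, whereas Theorem \ref{thm:main} only shows that its upper limit is $\alpha$ and its lower limit is at least $\alpha/(48\dim X)$.

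Theorem \ref{thm:main} rests on a statement about arbitrary spaces. By the radical theorem of F\'elix, Halperin, Jacobsson, L\"ofwall and Thomas \cite{FHJLT}, a nilpotent ideal in the homotopy Lie algebra of a simply-connected space of finite type and finite category is finite dimensional. With no bound on the category, we show that a large nilpotent ideal forces large homology.

\begin{thm}\label{thm:ideal}
Let $M$ be a simply-connected space with rational homology of finite type, and $I$ a nilpotent ideal of $L_M$. Then
$$
2\,\alpha(I)\le\alpha(L_M)+\alpha\big(H_*(M;\Q)\big).
$$
\end{thm}

\begin{cor}\label{cor:WL}
If, in addition, $\WL(M)<\infty$, then $\alpha(H_*(M;\Q))=\alpha(L_M)$.
\end{cor}

As an example of Theorem \ref{thm:main}, let $Y$ be a simply-connected closed $4$--manifold with second Betti number $b\ge3$. The Poincar\'e series of $\Omega Y$ is $(1-bz+z^2)^{-1}$. Hence, for a closed oriented surface $\Sigma$ of any genus and any map $f\colon\Sigma\to Y$,
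$$
\alpha\big(H_*(\F(\Sigma,Y;f);\Q)\big)=\log\frac{b+\sqrt{b^2-4}}2 .
$$

The hypothesis of Theorem \ref{thm:ideal} involves only the quadratic part of the differential of the minimal model. Higher order Whitehead products of elements of $I$ are unrestricted and may leave $I$, and they can kill all the cohomology classes one would first try to count (Example \ref{exa:cubic}). We get round this by using \emph{homology with coefficients in a test module}, chosen so that its minimal resolution is steeper than any higher order product can be. This was suggested by the pure resolutions of Eisenbud, Fl{\o}ystad and Weyman \cite{EFW}, and by the comparison with Koszul complexes of high powers that is used for torus actions \cite{A-P}. The module we need is elementary.

The article is arranged as follows. In Section \ref{sec:2} we recall a model for $\F(X,Y;f)$ and show that its homotopy Lie algebra has a nilpotent ideal of full growth rate. Section \ref{sec:3} introduces the test modules, proves the results above and gives examples. An estimate for the homotopy groups of the mapping space, stated in Section \ref{sec:2}, is proved in the appendix (Section \ref{sec:4}).

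We close the introduction with some conventions. All vector spaces and all homology groups are over $\Q$, all ideals are graded, and $E_n=E^{-n}$. The free graded commutative algebra on $V$ is $\wedge V$, and $\wedge^kV$ is its part of wordlength $k$. A module over a differential graded algebra is a differential graded module. An ideal $I$ of a graded Lie algebra $L$ is \emph{nilpotent of class at most $c$} if all iterated brackets of $c+1$ elements of $I$ vanish. The terms of the lower central series of $I$ are ideals of $L$. Therefore \emph{any} iterated bracket in $L$ with more than $c$ entries from such an $I$ vanishes. Our general reference is \cite{FHT}.

\section{A model for a component and a nilpotent ideal}\label{sec:2}

Let $(\wedge Z,d)$ be a minimal Sullivan algebra of finite type and put $L_n=\mathrm{Hom}(Z^{n+1},\Q)$. The component $Z\to\wedge^kZ$ of $d$ is dual to an operation $\ell_k\colon L^{\otimes k}\to L$ of degree $k-2$. These operations make $L$ an $L_\infty$--algebra with $\ell_1=0$, and $(L,\ell_2)$ is the homotopy Lie algebra \cite[Section 21]{FHT}. For an $L_\infty$--algebra $\g$, we write $\CE(\g)=(\wedge s\g,\partial)$ for its chain coalgebra. Thus $\CE(L)$ is dual to $(\wedge Z,d)$.

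In this section $X$, $Y$ and $f$ are as in Theorem \ref{thm:main}; hyperbolicity is not used before Definition \ref{def:ample}. We put
$$
M=\F(X,Y;f),\qquad c=\dim X .
$$
The space $M$ is nilpotent of finite type, and its rationalization is a component of $\F(X,Y_\Q)$ \cite[Chapter II]{HMR}. Let $R=(\wedge V,d)$ be the minimal model for $Y$. Divide the minimal model for $X$ by all elements of degree greater than $c$ and by a complement of the cocycles in degree $c$. This gives a commutative model $A$ for $X$ with $A^0=\Q$ and $A^{>c}=0$. Let $\phi\colon R\to A$ represent $f$. We may regard $\phi$ as a Maurer--Cartan element $\tau\in\bigoplus_{i\ge1}A^{i+1}\otimes(L_Y)_i$. Put
$$
D=A\otimes L_Y,\qquad
\ell_k^\tau(x_1,\dots,x_k)=\sum_{j\ge0}\frac1{j!}\,\ell_{j+k}(\tau,\dots,\tau,x_1,\dots,x_k),
$$
where the operations of $L_Y$ are extended $A$--linearly. The following is the Lie form of the model of Brown and Szczarba \cite{B-S}; see also \cite{B-M, Laz}.

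\begin{thm}[Berglund \cite{Be}]\label{thm:model}
The truncation of $(D,\{\ell_k^\tau\})$ to nonnegative degrees is an $L_\infty$--model for $M$. In particular, the homotopy Lie algebra $L_M$ of the minimal model for $M$ is $H_{\ge0}(D,\ell_1^\tau)$, with the bracket induced by $\ell_2^\tau$.
\end{thm}

The complex $D$ is an $A$--module, and $\ell_1^\tau$ maps $(L_Y)_j$ into $A^+\otimes(L_Y)_{>j}$. The augmentation of $A$ therefore gives a chain map $D\to(L_Y,0)$. Define
$$
\widehat I=\ker\big(H(D)\to L_Y\big),\qquad I=\widehat I_{\ge0}\subset L_M .
$$

\begin{lem}\label{lem:nilpotent}
The subspace $I$ is an ideal of $L_M$, nilpotent of class at most $c$, and it contains $(L_M)_0$.
\end{lem}

\begin{proof}
The elements of $\widehat I$ are the classes of cycles in $A^+\otimes L_Y$. The operation $\ell_2^\tau$ is $A$--bilinear, and $(A^+)^{c+1}=0$. The last assertion holds because $(L_Y)_0=0$.
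\end{proof}

This allows us to pass to the universal cover. Let $(\wedge Z,d)$ be the minimal model for $M$. Let $b_j$ and $\tilde b_j$ be the Betti numbers of $\wedge Z$ and of its quotient $\wedge Z^{\ge2}$.

\begin{lem}\label{lem:cover}
With $s=\dim Z^1$, one has $\tilde b_j\le\big((j+1)(cj+1)\big)^s\,b_j$.
\end{lem}

\begin{proof}
If $s>0$, choose a nonzero cocycle $z\in Z^1$ and write $Z=\Q z\oplus Z'$. On $\wedge Z'$ we have $d=d'+z\theta$, where $\theta$ is a derivation of degree zero, and there is the exact Wang sequence
$$
H^j(\wedge Z)\longrightarrow H^j(\wedge Z',d')\stackrel{\theta}{\longrightarrow}H^j(\wedge Z',d').
$$
Up to sign, the linear part of $\theta$ is dual to $\mathrm{ad}\,x$ for some $x\in(L_M)_0$, and $(\mathrm{ad}\,x)^{c+1}=0$ by Lemma \ref{lem:nilpotent}. Hence $\theta^{ck+1}$ vanishes on $\wedge^{\ge k}Z'/\wedge^{>k}Z'$. In degree $j$ only wordlengths $k\le j$ occur, so $\theta^{(j+1)(cj+1)}=0$ there. It follows that $\dim H^j(\wedge Z')\le(j+1)(cj+1)\dim H^j(\wedge Z)$. The homotopy Lie algebra of $\wedge Z'$ is a subalgebra of $L_M$, so the argument can be repeated.
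\end{proof}

The next proposition says that $I$ cannot be small if $L_M$ is nearly as large as $L_Y$. It is the only place where we use that $X$ is not rationally acyclic.

\begin{prop}\label{prop:kernel}
For all integers $n\ge1$ and $J\ge1$,
$$
\dim(L_M)_n\le\frac1J\dim(L_Y)_{\le n}+J\dim\widehat I_{\le n}.
$$
\end{prop}

\begin{proof}
Let $\varepsilon\colon P=A\otimes U\to\Q$ be a minimal semifree resolution over $A$, for instance the one induced by the acyclic closure of the minimal model for $X$ \cite[Chapter 3]{FHT2}. Thus $U=U^{\ge0}$ has a well-ordered basis $u_1=1,u_2,\dots$ such that the differential of each basis element is a combination of earlier ones with coefficients in $A^+$, and $\varepsilon$ kills all basis elements except $u_1$.

The basis is infinite. Otherwise, let $u$ be the last of the basis elements of maximal degree, and let $e\ge1$ be the top degree of $H(A)$. The other basis elements generate a submodule with no cohomology above degree $|u|+e$. So $H^{|u|+e}(P)$ maps onto $H^e(A)\neq0$, which is impossible. Let $P_j$ be the submodule generated by $u_1,\dots,u_j$.

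Choose a space $G\subset D_n$ of cycles which maps isomorphically onto the image of $H_n(D)$ in $(L_Y)_n$. Then $\dim G=\dim(L_M)_n-\dim I_n$. Choose a linear map $\pi\colon D\to(L_Y)_n\to G$ which is the identity on $G$. It is a morphism of $A$--modules when $G$ has the trivial structure. We construct subspaces $G=G_1\supset G_2\supset\dots\supset G_J$ and morphisms
$$
\psi\colon P_j\otimes G_j\longrightarrow D\qquad\text{with}\qquad\pi\psi(p\otimes g)=\varepsilon(p)g .
$$
Start with $\psi(1\otimes g)=g$. Suppose that $\psi$ is defined on $P_j\otimes G_j$. For $g\in G_j$, the element $\psi(du_{j+1}\otimes g)$ is a cycle in $A^+\otimes L_Y$. Its class lies in $\widehat I_{<n}$ and depends linearly on $g$. Let $G_{j+1}$ be the subspace on which this class is zero. For $g\in G_{j+1}$, let $\psi(u_{j+1}\otimes g)$ be a bounding chain, chosen linearly in $g$. After subtracting a cycle in $G$, we may assume that $\pi$ kills this chain. This completes the construction, and
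\begin{equation}\label{eq:GJ}
\dim G_J\ge\dim(L_M)_n-J\dim\widehat I_{\le n}.
\end{equation}

The map $\pi$ factors through $D/(A\otimes(L_Y)_{>n})$, which is semifree on finitely many generators. So it lifts through $\varepsilon\otimes1$ to a morphism $\chi\colon D\to P\otimes G$. The composite $\chi\psi$ and the inclusion $P_J\otimes G_J\to P\otimes G$ lift the same map to $G$, and hence they are homotopic. Both differentials vanish modulo $A^+$, so the two maps are equal modulo $A^+$. Consequently $\psi$ induces an injection
$$
\Q\{u_1,\dots,u_J\}\otimes G_J\longrightarrow(L_Y)_{\le n}.
$$
Thus $J\dim G_J\le\dim(L_Y)_{\le n}$, and the assertion follows from \eqref{eq:GJ}.
\end{proof}

Put $\rho=e^{-\alpha(L_Y)}$, so that $0<\rho<1$. To treat all large $N$ in Theorem \ref{thm:main}, we need a little more than the growth rate of $I$.

\begin{defn}\label{def:ample}
A graded vector space $E$ is \emph{ample} if there is an integer $C$ such that, for all sufficiently large $m$, some $n$ with $m\le n\le m^C$ satisfies $\dim E_n\ge n^{-C}\rho^{-n}$.
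\end{defn}

\begin{prop}\label{prop:homotopy}
The Lie algebra $L_M$ is ample. Moreover, for $E=L_Y$ and for $E=H(D)$,
\begin{equation}\label{eq:upper}
\dim E_n=O(\rho^{-n})\qquad\text{and}\qquad\sum_{n\le N}\dim E_n\,\rho^n=O(\log N).
\end{equation}
\end{prop}

The proof is postponed to the appendix.

\begin{cor}\label{cor:ample}
The ideal $I$ is ample.
\end{cor}

\begin{proof}
Let $n$ be large with $\dim(L_M)_n\ge n^{-C}\rho^{-n}$. Apply Proposition \ref{prop:kernel} with $J=n^{C+1}$. Since $\dim(L_Y)_{\le n}=O(\rho^{-n})$, we get $\dim\widehat I_{\le n}\ge\frac12n^{-2C-1}\rho^{-n}$. On the other hand $\dim\widehat I_{<n/2}=O(\rho^{-n/2})$. Hence some $i$ with $n/2\le i\le n$ satisfies $\dim I_i\ge n^{-2C-3}\rho^{-i}$.
\end{proof}

\section{Test modules and proofs of Theorems \ref{thm:main} and \ref{thm:ideal}}\label{sec:3}

Both theorems follow from one inequality. Its last step, a weighted comparison of a space with a connected cover, is of the kind used in \cite{FHT13, GHLL}.

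\begin{prop}\label{prop:key}
Let $(\wedge Z,d)$ be a minimal Sullivan algebra of finite type with $Z=Z^{\ge2}$. Let $b_j$ be its Betti numbers and $L$ its homotopy Lie algebra. Let $I\subset L$ be an ideal which is nilpotent of class at most $c$, where $c\ge1$, and put $t=3c$. Suppose that the integers $n,k\ge1$ and $r>t$ and the real number $0<z<1$ satisfy
$$
kr\le\dim I_n\qquad\text{and}\qquad\vartheta:=\frac t{(r-t)z^n}\le\frac12 .
$$
Then
\begin{equation}\label{eq:key}
\sum_{j\le(tn+1)k}b_jz^j\ \ge\ \frac12\Big(\frac z{t\vartheta}\Big)^k\exp\Big(-\frac1{1-z}\sum_{i\le n/2}\dim L_i\,z^i\Big).
\end{equation}
\end{prop}

We prepare the proof with two lemmas. Let $\g=L_{>n/2}$, which is an $L_\infty$--subalgebra of $L$. Choose a subspace
$$
E=E_1\oplus\dots\oplus E_k\subset I_n,\qquad\dim E_i=r,
$$
and regard $E$ as an $L_\infty$--algebra with zero operations. Every operation of $\g$ takes values in degrees greater than $n$. Hence any projection $\g\to\g_n\to E$ is a strict morphism, and we fix one.

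Define graded subspaces of $\g$ by
$$
\h(1)=E,\qquad\h(w)=\sum_{p\ge2}\ \sum_{w_1+\dots+w_p=w}\ell_p\big(\h(w_1),\dots,\h(w_p)\big)\quad(w\ge2).
$$
Their external direct sum $\h=\bigoplus_{w\ge1}\h(w)$ is an $L_\infty$--algebra with a second grading $w$, which we call the \emph{weight}. We have strict morphisms
\begin{equation}\label{eq:sandwich}
\h\longrightarrow\g\longrightarrow E,
\end{equation}
whose composite is the projection onto $\h(1)$. For an element of any space graded by degree and weight, define the \emph{excess} by
$$
\delta=\text{degree}-n\cdot\text{weight}.
$$
Call such a space \emph{tame} if it is concentrated in the region $w\le t\delta$. Tensor products and subquotients of tame spaces are tame.

\begin{lem}\label{lem:tame}
The space $s\h$, and hence $\wedge s\h$, is tame.
\end{lem}

\begin{proof}
The space $\h(w)$ is spanned by the values of rooted trees with $w$ leaves labelled by elements of $E$, where a vertex with $p$ inputs acts by $\ell_p$. Consider a tree with nonzero value, and let $e$ be the sum of the numbers $p-2$ over its vertices. The value has degree $wn+e$, so its suspension has excess $\delta=e+1$.

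Remove from the tree all vertices with $p\ge3$. What remains is a union of binary trees, some of which may be single edges. There is one for the root, and one for each input of a removed vertex. Since $p\le3(p-2)$ for $p\ge3$, there are at most $1+3e$ of them. Each computes an iterated Lie bracket in $L$, and so it contains at most $c$ of the original leaves. Therefore $w\le c(1+3e)\le t\delta$.
\end{proof}

Let $S=\wedge E$ be the enveloping algebra of $E$. It is a polynomial algebra if $n$ is even and an exterior algebra if $n$ is odd. Our test module is the $S$--module
$$
Q=Q_1\otimes\dots\otimes Q_k,\qquad Q_i=\wedge E_i/\wedge^{\ge t}E_i .
$$
We give it the weight defined by wordlength, so that all its elements have excess zero. Through \eqref{eq:sandwich}, it is a module over $\h$ and over $\g$. We obtain maps of chain complexes with coefficients
\begin{equation}\label{eq:chains}
\CE(\h;Q)\longrightarrow\CE(\g;Q)\longrightarrow\CE(E;Q).
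\end{equation}
Here $\CE(-;Q)$ is $\CE(-)\otimes Q$ twisted by the cochain $\CE(-)\to sE\to E\subset S$. The last complex is the Koszul complex, whose homology is $\mathrm{Tor}^S(\Q,Q)$. In the two outer complexes the differential preserves the weight and lowers the excess by one. Put $\sigma=\dim\wedge^tE_1$, which is positive since $r>t$.

\begin{lem}\label{lem:lift}
The composite \eqref{eq:chains} induces a map of rank at least $\sigma^k$ on homology in degree $(tn+1)k$.
\end{lem}

\begin{proof}
In $\CE(E_i;Q_i)=\wedge sE_i\otimes Q_i$, the excess is the wordlength in $sE_i$. The homology in excess zero is $\Q$, of weight zero. A chain of excess $\delta\ge1$ has weight at most $\delta+t-1\le t\delta$. Thus the homology is tame. In excess one it is $\mathrm{Tor}_1^{\wedge E_i}(\Q,Q_i)\cong\wedge^tE_i$, of weight $t$. By the K\"unneth formula, $H(\CE(E;Q))$ is tame, and its part with $(w,\delta)=(tk,k)$ has dimension at least $\sigma^k$. This part lies in degree $(tn+1)k$.

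The composite \eqref{eq:chains} is surjective, and its kernel is
$$
\mathcal K=\wedge^+s\h'\otimes\wedge sE\otimes Q,\qquad\text{where }\h'=\bigoplus_{w\ge2}\h(w).
$$
Filter $\mathcal K$ by the weight of the first factor. This filtration is finite in each total weight. An operation $\ell_p$ with at least one input from $E$ strictly raises the weight of the first factor. So the associated graded complex is the tensor product of the reduced complex of $\CE(\h')$ with $\CE(E;Q)$. By Lemma \ref{lem:tame} its homology is tame, and hence so is $H(\mathcal K)$. In particular, $H(\mathcal K)$ vanishes at $(w,\delta)=(tk,k-1)$. The long exact sequence now shows that the composite is onto in homology at $(w,\delta)=(tk,k)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Let $h_i=\dim H_i(\CE(\g))$, and let $Q(a)$ be the part of $Q$ of weight $a$, where $0\le a\le(t-1)k$. The weight filtration of $Q$ has trivial modules as quotients. So Lemma \ref{lem:lift} gives
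$$
\sigma^k\le\dim H_{(tn+1)k}\big(\CE(\g;Q)\big)\le\sum_{w=k}^{tk}h_{wn+k}\dim Q(tk-w).
$$
Put $q=t/(r-t)$. For $0\le a<t$, the ratio $\dim\wedge^aE_i/\dim\wedge^{a+1}E_i$ equals $(a+1)/(r\pm a)$, which is at most $q$. Hence $\dim\wedge^aE_i\le q^{t-a}\sigma$. Since $Q(tk-w)$ is a sum of at most $t^k$ products of such spaces, we have $\dim Q(tk-w)\le t^kq^w\sigma^k$. Therefore
\begin{equation}\label{eq:cover}
t^{-k}\le\sum_{w=k}^{tk}q^w\,h_{wn+k}.
\end{equation}

The complex $\CE(\g)$ computes the homology of a connected cover of the realization of $\wedge Z$. The fibre of this cover is a product of Eilenberg--MacLane spaces with homology $\wedge L_{\le n/2}$. Let $\Sigma$ be the left hand side of \eqref{eq:key}. For $i\le(tn+1)k$, the Serre spectral sequence gives $h_iz^i\le\Sigma\,\Pi$, where
$$
\Pi=\prod_{1\le p\le n/2}(1-z^p)^{-\dim L_p}\le\exp\Big(\frac1{1-z}\sum_{p\le n/2}\dim L_p\,z^p\Big).
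$$
As $q=\vartheta z^n$, it follows from \eqref{eq:cover} that
$$
t^{-k}\le z^{-k}\,\Sigma\,\Pi\sum_{w\ge k}\vartheta^w\le2(\vartheta/z)^k\,\Sigma\,\Pi .
$$
This proves \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ideal}]
Put $L=L_M$ and $\beta=\alpha(H_*(M))$. Since $\alpha(I)\le\alpha(L)$, we may assume that $\beta<\alpha(L)<\infty$. Fix $z$ with $e^{-\alpha(L)}<z<e^{-\beta}$. The Poincar\'e series of $M$ converges at $z$. For each $n$, take
$$
r=t+\lceil2t^2z^{-n-1}\rceil,\qquad k=\lfloor\dim I_n/r\rfloor .
$$
Then $\vartheta\le z/(2t)$. If $k\ge1$, the factor $(z/t\vartheta)^k$ in \eqref{eq:key} is at least $2^k$, while the left hand side is bounded independently of $n$. Hence, in all cases,
$$
\dim I_n\le r(k+1)=O\Big(z^{-n}\Big(1+\sum_{i\le n/2}\dim L_i\,z^i\Big)\Big).
$$
Thus $\alpha(I)\le-\log z+\frac12(\alpha(L)+\log z)$. Letting $z$ tend to $e^{-\beta}$, we obtain the result.
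\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:WL}]
The Hilbert series of the minimal model $\wedge Z$ converges at every $0<z<1$ at which that of $Z$ does. So $\alpha(H_*(M))\le\alpha(L_M)$. If $\alpha(L_M)$ is finite, Theorem \ref{thm:ideal} with $I=L_M$ gives the reverse inequality. If it is infinite, then so is $\alpha(H_*(M))$, because $L_M$ is the homology of a free Lie algebra on $s^{-1}\widetilde H_*(M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We return to the notation of Section \ref{sec:2}, so that $c=\dim X$ and $t=3c$. Both $b_j$ and $\tilde b_j$ are at most $\dim(\wedge Z)^j$, and \eqref{eq:upper} gives
\begin{equation}\label{eq:poly}
\sum_{j\le N}\dim(\wedge Z)^j\rho^j\le\exp\Big(\frac1{1-\rho}\sum_{i\le N}\dim Z^i\rho^i\Big)\le N^{O(1)}.
\end{equation}
This is the upper bound in the theorem.

For the lower bound we apply Proposition \ref{prop:key} to $\wedge Z^{\ge2}$ and the ideal $I_{\ge1}$. Let $N$ be large. By Corollary \ref{cor:ample}, there is an integer $n$ with
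$$
(\log N)^2\le n\le(\log N)^{O(1)}\qquad\text{and}\qquad\dim I_n\ge N^{-o(1)}\rho^{-n}.
$$
Put
$$
k=\Big\lfloor\frac N{tn+1}\Big\rfloor,\qquad r=\Big\lfloor\frac{\dim I_n}k\Big\rfloor,\qquad z=\rho\,N^{3/(2n)}.
$$
Then $k=N^{1-o(1)}$, and $z$ tends to $\rho$ as $N\to\infty$. Since $\rho^{-n}$ exceeds every fixed power of $N$, we have $r-t\ge N^{-1-o(1)}\rho^{-n}$. Hence $\vartheta\le N^{-1/2+o(1)}$. Moreover, by \eqref{eq:upper},
$$
\sum_{i\le n/2}\dim(L_M)_i\,z^i\le N^{3/4}\,O(\log n)=o(k).
$$
Proposition \ref{prop:key} therefore gives
$$
\sum_{j\le N}\tilde b_jz^j\ge N^{k/3}.
$$
We have $N/n\le2(t+1)k\le8ck$. So $(z/\rho)^j\le N^{k/4}$ for $j\le N/(48c)$. By \eqref{eq:poly}, these values of $j$ contribute at most $N^{k/4+O(1)}$ to the sum. It follows that some $j$ with $N/(48c)<j\le N$ satisfies
$$
\tilde b_j\ge z^{-j}=e^{(\alpha-o(1))j}.
$$
By Lemma \ref{lem:cover}, we also have $b_j\ge e^{(\alpha-o(1))j}$.
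\end{proof}

Corollary \ref{cor:dichotomy} follows. If $Y$ is rationally elliptic, then $H(D)$ is finite dimensional, and so the minimal model for $M$ is finitely generated. If not, Theorem \ref{thm:main} applies.

\begin{exa}
Let $Y$ be any simply-connected space of finite type with $\alpha(L_Y)<\infty$, and let $X=S^1$. Then $I$ is an abelian ideal with $I_n\cong(L_Y)_{n+1}$, and $L_M/I\cong L_Y$. Theorem \ref{thm:ideal} and Lemma \ref{lem:cover} show that the homology of the free loop space has growth rate $\alpha(L_Y)$. This consequence of \cite[Theorem A]{GHLL} thus needs neither Proposition \ref{prop:kernel} nor the appendix.
\end{exa}

\begin{exa}\label{exa:cubic}
Let $Z$ have a basis consisting of cocycles $x_1,\dots,x_p$ of even degree $n+1$ and elements $y_{abe}$ with $dy_{abe}=x_ax_bx_e$, where $a\le b\le e$. The homotopy Lie algebra is abelian, yet every product of three of the classes $[x_a]$ is zero. With trivial coefficients, the map $\CE(\g)\to\CE(E)$ is therefore zero on homology in wordlength three and more. This is why a test module is needed, even when the Whitehead length is zero.
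\end{exa}

The last two examples show that the hypotheses cannot be dropped.

\begin{exa}
Let $n$ be even, and let $M$ be the $(2n+2)$--skeleton of the product of $p$ copies of $S^{n+1}$. Then $(L_M)_n$ is an abelian subalgebra of dimension $p$, and $(L_M)_{\le n/2}=0$. The total Betti number is $1+p+\binom p2$, whereas \eqref{eq:key} would make it exponential in $p$. Thus Proposition \ref{prop:key} fails for subalgebras in place of ideals.
\end{exa}

\begin{exa}
If $X$ is rationally acyclic, then $\F(X,Y;f)$ has the rational homology of the finite complex $Y$, and the conclusion of Theorem \ref{thm:main} fails. Taking $M=Y$ rationally hyperbolic and $I=L_Y$, we also see that Theorem \ref{thm:ideal} fails for ideals which are not nilpotent.
\end{exa}

\section{Appendix}\label{sec:4}

We prove Proposition \ref{prop:homotopy}. Recall that $R=(\wedge V,d)$ is the minimal model for the rationally hyperbolic finite complex $Y$, and that $\rho$ is the radius of convergence of $\sum\dim V^nz^n$. For a graded vector space $E$ and a set $J$ of degrees, put
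$$
\|E\|_J=\sum_{n\in J}\dim E^n\rho^n .
$$
We omit $J$ when it consists of all degrees. Tensor products of $R$--modules are taken over $R$.

Call an $R$--module $F=R\otimes_\Q W$ \emph{minimal} if $W$ is bounded below, $W$ is of finite type and $dW\subset R^+\otimes W$. Since $R^1=0$, the elements of $W^{\le n}$ generate a submodule $F_{\le n}$. We write $F_{>n}$ for the quotient, and use $F_{<n}$ and $F_{\ge n}$ in the same way. The filtration by these submodules shows that, for every $R$--module $B$,
\begin{equation}\label{eq:basic}
\dim H^i(F\otimes B)\le\sum_j\dim W^j\,\dim H^{i-j}(B).
\end{equation}
In particular $F\otimes-$ preserves quasi-isomorphisms. For any module $B$, let $B\langle s\rangle$ be the sum of $B^{>s}$ and a complement of the coboundaries in $B^s$. It is a submodule with cohomology $H^{\ge s}(B)$, and $B/B\langle s\rangle$ has cohomology $H^{<s}(B)$.

The first lemma is a weighted form of known arguments. Part (a) follows F\'elix, Halperin and Thomas \cite[Section 33]{FHT}, \cite{FHT09}. Part (b) rests on the divergence of the loop space series at its radius of convergence, which goes back to Anick \cite{An}.

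\begin{lem}\label{lem:V}
There is an integer $C_0$ such that, for all $m\ge2$,
$$
\text{\rm(a)}\quad\|V\|_{[m,2m]}\le C_0,\qquad\qquad\text{\rm(b)}\quad\|V\|_{[m,m^{C_0}]}\ge1 .
$$
In particular $\|V\|_{\le m}=O(\log m)$.
\end{lem}

\begin{proof}
(a) Let $p$ be the rational category of $Y$. Put $V(m)=V^{[m,2m-2]}$ and $x_m=\|V(m)\|$. In the quotient Sullivan algebra $\wedge V^{\ge m}$, the elements of $V(m)$ are cocycles. This algebra has category at most $p$ by the mapping theorem \cite[Section 29]{FHT}. Hence $\wedge^{p+1}V(m)$ consists of coboundaries.

The differential of a monomial can have a component in $\wedge V(m)$ only if the monomial has exactly one factor $v$ of degree at least $2m-1$. If $dv$ has a component in $\wedge^kV(m)$, then $k\ge2$ and $km\le|v|+1\le k(2m-2)$, so that $v\in V(km-1)$. Therefore
$$
\|\wedge^{p+1}V(m)\|\le\sum_{k=2}^{p+1}x_m^{p+1-k}\,x_{km-1}.
$$
If $x_m\ge2p$, counting products of distinct basis elements shows that the left hand side is at least $(x_m/2)^{p+1}/(p+1)!$. Put $\kappa=p\,2^{p+1}(p+1)!$, and suppose that $x_m>\kappa$. Then $x_{km-1}\ge x_m^k/\kappa$ for some $k\ge2$, and so $x_{km-1}/\kappa\ge(x_m/\kappa)^k$. By iteration we find $\lambda>1$ and integers $m_i\to\infty$ with $x_{m_i}\ge\lambda^{m_i}$. This contradicts the definition of $\rho$. Thus $x_m\le\kappa$ for all $m\ge2$, and $\|V\|_{[m,2m]}\le x_m+x_{2m-1}\le2\kappa$.

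(b) Let $P=R\otimes_\Q U$ be the acyclic closure of $R$, where $U=\wedge\overline V$ and $\overline V^n=V^{n+1}$. It is a minimal module with cohomology $\Q$. Let $e$ be the top degree of $H(R)$ and let $m\ge0$. By \eqref{eq:basic}, $P_{\le m}$ has no cohomology above degree $m+e$. So the same holds for $P_{>m}$, and
$$
\|H(P_{>m})\|\le\|H(R)\|\,\|U\|_{(m,m+e]}.
$$
The complex $P\otimes P_{>m}$ has cohomology $U^{>m}$. Applying \eqref{eq:basic} with $F=P$, we get the coefficientwise inequality of Hilbert series
$$
U(z)\le U^{\le m}(z)+h(z)\,U(z),
$$
where $h$ is the Hilbert polynomial $\sum_i\dim H^i(P_{>m})z^i$. If $h(\rho)<1$, then $U(z)$ converges at some $z>\rho$. This is impossible, since $\overline V\subset U$. Hence $\|U\|_{(m,m+e]}\ge1/\|H(R)\|$ for all $m$, and $\|U\|_{<N}$ grows at least linearly in $N$. On the other hand,
$$
\log\|U\|_{<N}\le\frac{\|V\|_{\le N}}{\rho(1-\rho)}.
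$$
Thus $\|V\|_{\le N}\ge\rho(1-\rho)\log N-O(1)$. Together with (a), this gives (b) when $C_0$ is large.
\end{proof}

Let $\Omega=R\otimes_\Q V$ be the module of K\"ahler differentials of $R$. It is minimal, because $d$ is decomposable. The induction in the next proof was suggested by Gerko's bound on the number of Tor-independent modules over an Artinian ring \cite{Ge}.

\begin{prop}\label{prop:gap}
For every $a\ge0$ there is an integer $C$ with the following property. If $B$ is an $R$--module whose cohomology is finite dimensional and concentrated in degrees $[s,s+a]$, then for all $m\ge C$,
$$
\|H(\Omega\otimes B)\|_{[s+m,\,s+m^C]}\ge m^{-C}\|H(B)\| .
$$
\end{prop}

\begin{proof}
A shift of $B$ multiplies both sides by the same power of $\rho$, so we may take $s=0$. We argue by induction on $a$. If $a=0$, then $B$ is quasi-isomorphic to a module concentrated in degrees $0$ and $1$, on which $R^+$ acts trivially. Thus $H(\Omega\otimes B)=V\otimes_\Q H(B)$, and Lemma \ref{lem:V}(b) applies.

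Let $a\ge1$, and let $C'$ be the constant for $a-1$. Take $C\ge60\,C_0C'$ and $m\ge C$, and put
$$
K=(2m)^{C'},\qquad N=m^C,\qquad\mu=\|H(B)\| .
$$
Then $N\ge K^{30C_0}$. Suppose that
\begin{equation}\label{eq:small}
\|H(\Omega\otimes B)\|_{[m,N]}<\mu/N .
\end{equation}
We derive a contradiction when $C$, and hence $m$, is large. All implied constants depend only on $Y$ and $a$.

\smallskip
\emph{Step 1: the bottom group is not small.} We claim that $\|H^0(B)\|\ge\mu K^{-2}$. Suppose not. The inductive hypothesis, applied to $B\langle1\rangle$ with $2m$ in place of $m$, gives
$$
\|H(\Omega\otimes B\langle1\rangle)\|_{[2m+1,K+1]}\ge\mu/(2K).
$$
By the exact sequence of $B\langle1\rangle\subset B$, together with \eqref{eq:basic} and \eqref{eq:small}, the left hand side is at most $\mu/N+\mu K^{-2}\|V\|_{\le K}$. Since $\|V\|_{\le K}=O(\log K)$, this is impossible.

\smallskip
\emph{Step 2: a module with a shorter range.} By Lemma \ref{lem:V}(b), there is an integer $n$ with
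$$
K^{10}\le n\le K^{10C_0}\qquad\text{and}\qquad\|V^n\|\ge n^{-3/2}.
$$
Note that $N\ge n^3$. Put
$$
T=\Omega_{\ge n}\otimes B,\qquad T'=T\langle n+a\rangle,\qquad B'=T/T' .
$$
We have $H^{<n}(T)=0$ and $H^n(T)=V^n\otimes_\Q H^0(B)$. So $H(B')$ is finite dimensional, it lies in degrees $[n,n+a-1]$, and $\|H(B')\|\ge\mu K^{-2}n^{-3/2}$. With $J=[n+2m,\,n+K]$, the inductive hypothesis gives
\begin{equation}\label{eq:lower}
\|H(\Omega\otimes B')\|_J\ge\mu K^{-3}n^{-3/2}.
\end{equation}
The module $\Omega_{<n}\otimes B$ has no cohomology in degrees $\ge n+a$. Hence $H^i(T')$ is a quotient of $H^i(\Omega\otimes B)$ for $i\ge n+a$, and it is zero for smaller $i$. By \eqref{eq:basic} and \eqref{eq:small},
\begin{equation}\label{eq:tail}
\|H(\Omega\otimes B')\|_J\le\|H(\Omega\otimes T)\|_J+O(\mu N^{-1}\log n).
\end{equation}

\smallskip
\emph{Step 3: exchanging the factors.} Let $l$ be an integer with $n/4\le l\le n/2$, and put $B_l=\Omega_{\le l}\otimes B$. Since $l>K$, the module $\Omega_{>l}\otimes T$ has no cohomology in degrees $\le n+K$. Thus, for $i\in J$,
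$$
H^i(\Omega\otimes T)\cong H^i(\Omega_{\le l}\otimes T)\cong H^i(\Omega_{\ge n}\otimes B_l),
$$
where we have used the commutativity of $R$. Consider the exact sequence
$$
H^i(\Omega\otimes B_l)\longrightarrow H^i(\Omega_{\ge n}\otimes B_l)\longrightarrow H^{i+1}(\Omega_{<n}\otimes B_l).
$$
For the left hand term, write $\Omega\otimes B_l=\Omega_{\le l}\otimes(\Omega\otimes B)$. Since $n-l\ge m$, we get
$$
\|H(\Omega\otimes B_l)\|_J\le\|V\|_{\le l}\,\|H(\Omega\otimes B)\|_{[n-l,\,n+K]}=O(\mu N^{-1}\log n).
$$
By \eqref{eq:basic}, the right hand term is bounded by the spaces $V^p\otimes_\Q H^j(B_l)$ with $p<n$ and $p+j=i+1$. For $i\in J$ this forces $j>2m$. If $j\le l$, then $H^j(B_l)\cong H^j(\Omega\otimes B)$, and these terms again contribute $O(\mu N^{-1}\log n)$. The groups $H^j(B_l)$ with $j>l$ vanish for $j>l+a$, and $\|H(B_l)\|_{>l}\le\mu\|V\|_{[l-a,l]}$ by \eqref{eq:basic}. Consequently
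\begin{equation}\label{eq:middle}
\|H(\Omega\otimes T)\|_J\le O(\mu N^{-1}\log n)+\mu\,\|V\|_{[l-a,l]}\,\|V\|_{[n-l-a,\,n-l+K]}.
\end{equation}

\smallskip
\emph{Step 4: the choice of $l$.} As $l$ varies in $[n/4,n/2]$, both intervals in \eqref{eq:middle} stay inside $[n/8,n]$, and $\|V\|_{[n/8,n]}=O(1)$ by Lemma \ref{lem:V}(a). So the last two factors have averages $O(1/n)$ and $O(K/n)$. Choose $l$ such that each is at most three times its average. Then \eqref{eq:lower}, \eqref{eq:tail} and \eqref{eq:middle} give
$$
K^{-3}n^{-3/2}=O(N^{-1}\log n)+O(Kn^{-2})=O(Kn^{-2}).
$$
This says that $n^{1/2}=O(K^4)$, which contradicts $n\ge K^{10}$ when $m$ is large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:homotopy}]
Up to a shift by one, $(D,\ell_1^\tau)$ is the complex of derivations from $R$ to $A$ along $\phi$, that is, $\mathrm{Hom}_R(\Omega,A)$. Let $A^\vee=\mathrm{Hom}(A,\Q)$, regarded as an $R$--module through $\phi$. Since $V$ is of finite type and $A$ is bounded, $H_n(D)$ is dual to $H^{n+1}(\Omega\otimes A^\vee)$. The cohomology of $A^\vee$ is nonzero, finite dimensional and concentrated in degrees $[-c,0]$. Thus \eqref{eq:upper} follows from \eqref{eq:basic} and Lemma \ref{lem:V}(a).

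Finally, apply Proposition \ref{prop:gap} to $A^\vee$, for which $\|H(A^\vee)\|\ge1$. For every large $m$, it gives an integer $n$ with $m-c\le n+1\le m^C$ and $\dim H_n(D)\ge m^{-2C}\rho^{-n-1}$. Hence $L_M$ is ample.
\end{proof}

\end{document}
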